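\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\hS}{\widehat{\mathfrak S}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Bimod}{\mathbf{Bimod}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\PrS}{\mathbf{Pr}_{\mathfrak S}}
\newcommand{\Mor}{\mathsf{Mor}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathrm{Fun}}
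\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\FPdim}{\mathrm{FPdim}}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\title{A Simpler Proof of the Equivalence of the\\ Picard and Witt Morita 4-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a simpler proof of a theorem of Bhardwaj, D\'ecoppet, Sch\"afer-Nameki and Yu. For a sylleptic fusion 2-category $\fS$, taking modules is a monoidal equivalence from the Morita 4-category of braided rigid algebras in $\fS$ to the Morita 4-category of $\fS$-central multifusion 2-categories. The difficult part is that every fusion 2-category is Morita equivalent to a connected one. Earlier proofs of this fact use Deligne's theorem on symmetric fusion categories and distinguish a bosonic and a fermionic case. We use instead a descent on the Frobenius--Perron dimension of the category of line operators. When the descent stops, a short argument with adjoints shows that every simple object is invertible, and gauging one finite group finishes the proof.
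\end{abstract}

\tableofcontents

\section{Introduction}

The surface operators of a (4+1)d topological theory form a sylleptic fusion 2-category $\fS$. Condensing them produces codimension-one defects, and the invertible ones control the duality defects of (3+1)d boundary theories. In \cite{BDSY}, these defects are described by a generalized Witt group of graded braided fusion 1-categories. The description rests on an equivalence of monoidal 4-categories \cite[Theorem 3.5.4]{BDSY},
\begin{equation}\label{eq:main}
\Mor_2^{sep}(\fS)\xrightarrow{\ \simeq\ }\Mod(\Sigma\fS),\qquad \cB\mapsto\Mod_{\fS}(\cB).
\end{equation}
The objects on the left are braided rigid algebras in $\fS$, and those on the right are $\fS$-central multifusion 2-categories. The goal of this paper is to prove \eqref{eq:main}, for every $\fS$, by more elementary means.

\subsubsection*{Mathematical Content}

The proof in \cite{BDSY} invokes D\'ecoppet's theorem that every fusion 2-category is Morita equivalent to a connected one \cite[Theorem 4.2.2]{Dcenter}. This theorem amounts to the essential surjectivity of \eqref{eq:main} for $\fS=\mathbf{2Vect}$, and it is where the difficulty lies. Its original proof uses Deligne's theorem \cite{De}, the existence of minimal nondegenerate extensions \cite{JFR}, and the structure of bosonic and fermionic strongly fusion 2-categories \cite{JFY}. The later proof of D\'ecoppet and Sanford \cite{DS}, which works over any field of characteristic zero, also begins with Deligne's theorem. It then uses the structure of fusion 2-categories whose lines are non-degenerate or slightly degenerate to find an invertible object in each component; see also \cite[Corollary 4.3]{Class}.

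We use none of these results. Let $\fC$ be a fusion 2-category and $\Omega\fC=\End_{\fC}(\one)$. Our argument has three steps.
\begin{enumerate}
\item If the functor $\Omega\fC\to\End(X)$, $b\mapsto b\otimes\id_X$, is not fully faithful for some simple object $X$, then gauging its image lowers $\FPdim(\Omega\fC)$. This can only happen finitely many times.
\item If all these functors are fully faithful, then every simple object of $\fC$ is invertible.
\item If every simple object is invertible, then gauging a finite group makes $\fC$ connected.
\end{enumerate}
The simplification comes from the first two steps. They never refer to the symmetric center of $\Omega\fC$, so there are no cases to distinguish. Beyond formal Morita theory, the only substantial inputs are the semisimplicity and finiteness theorems for fusion 1-categories \cite{ENO}, on which the theory of fusion 2-categories is already built.

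Several ideas are borrowed. The first step is modelled on the passage to a completely anisotropic Witt representative in \cite[Lemma 5.12 and Theorem 5.13]{DMNO}. The second extends the theorem of Johnson-Freyd and Yu \cite{JFY}, and follows their strategy of using duals to show that a product of simple objects is simple. The third is the last step of \cite{Dcenter,DS}, and relies on the classical fact that inflation kills group cohomology classes \cite{Op}. We also need that rigid algebras are separable. In \cite{Dcenter} this is deduced from Morita connectedness, so we prove it directly, extending a computation made in \cite[Section 1.3]{Dcenter} for connected fusion 2-categories. The passage from connectedness to \eqref{eq:main} follows the outline of \cite{BDSY}, with Lurie's results on module categories \cite{HA} supplying the coherence data. A module functor of the same kind, one categorical level lower, is studied in \cite{XY}.

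\subsubsection*{Structure}

In section \ref{sec:setting}, we list the results that we quote and prove the facts about rigid algebras that we need. Section \ref{sec:connected} carries out the three steps above. In section \ref{sec:morita}, we construct the functor \eqref{eq:main} and show that it is an equivalence. Section \ref{sec:outlook} comments on the scope of the argument.

\section{Higher Categorical Setting}\label{sec:setting}

\subsection{Finite Semisimple 2-Categories}

We work over $\mathbb C$ with the definitions of \cite{DR}. An object $y$ is a \emph{condensate} of $x$ if $\id_y$ is a direct summand of a 1-morphism factoring through $x$ \cite{GJF}. In a finite semisimple 2-category, a simple object is a condensate of any object to which it has a non-zero 1-morphism. We call $x$ a \emph{generator} if every simple object has a non-zero 1-morphism to $x$. Every object is then a condensate of a finite direct sum of copies of $x$. Linear 2-functors preserve direct sums and condensates. The existence of duals, and the invertibility of a component of a natural transformation, both pass to direct sums and condensates.

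An algebra $(A,m,u)$ is \emph{rigid} if its multiplication $m$ has a right adjoint $m^R$ as a 1-morphism of bimodules. It is \emph{separable} if, in addition, the counit $m\circ m^R\Rightarrow\id_A$ splits as a 2-morphism of bimodules. We write $\Mod_{\fM}(A)$ for the 2-category of right $A$-modules in $\fM$.

\paragraph{Quoted Results.} The following are independent of Morita connectedness.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For a multifusion 1-category $\cR$, the 2-category $\Mod(\cR)$ of finite semisimple $\cR$-module 1-categories is finite semisimple, with generator $\cR$. If $x$ is a generator of a finite semisimple 2-category $\fM$, then $\Hom(x,-):\fM\to\Mod(\End(x))$ is an equivalence \cite[Theorems 1.4.8 and 1.4.9]{DR}.
\item\label{F2} Let $x$ be an object of a finite semisimple left module 2-category $\fM$ over a multifusion 2-category $\fC$. Its internal endomorphism algebra $A$ is a rigid algebra in $\fC$. If $x$ is a generator, there is an equivalence of module 2-categories $\Mod_{\fC}(A)\simeq\fM$ sending $A$ to $x$ \cite[Theorems 5.2.7 and 5.3.4]{Dmodule}.
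\item\label{F3} For a separable algebra $A$ in a multifusion 2-category $\fC$, the 2-category $\Bimod_{\fC}(A)$ is multifusion. It is the monoidal opposite of $\End_{\fC}(\Mod_{\fC}(A))$ \cite[Theorem 5.3.2]{Dmorita}.
\item\label{F4} The component of the unit in a fusion 2-category $\fC$ is monoidally equivalent to $\Mod(\Omega\fC)$ \cite[Proposition 2.4.5]{Dweak}. Rigid algebras in it are $\Omega\fC$-central multifusion 1-categories \cite[Lemma 2.1.4]{Drigid}.
\item\label{F5} A fusion subcategory has at most the Frobenius--Perron dimension of the ambient category. A surjective tensor functor between fusion 1-categories that is not an equivalence strictly lowers this dimension \cite[Propositions 6.3.3 and 6.3.4]{EGNO}.
\end{enumerate}

\paragraph{Cocompletion.} Let $\Cat$ be the presentably symmetric monoidal category of small, additive, idempotent complete linear 1-categories. For $\fM$ finite semisimple, the linear 2-functors $\fM^{op}\to\Cat$ form a presentable $\Cat$-module $\widehat{\fM}$ containing $\fM$. We call the objects of $\fM$ \emph{finite}. If $\fM=\Mod(\cR)$, then $\widehat{\fM}=\Mod_{\Cat}(\cR)$, and a module is finite exactly when its underlying 1-category is finite semisimple.

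Linear 2-functors $\fM\to\fN$ are the same as cocontinuous $\Cat$-linear functors $\widehat{\fM}\to\widehat{\fN}$ that preserve finite objects. Cocompletion takes 2-Deligne tensor products to tensor products of $\Cat$-modules, so monoidal and module structures extend to cocompletions.

\subsection{Rigid Algebras and Gauging}

Let $A$ be a rigid algebra in a multifusion 2-category $\fC$.

\begin{Lemma}\label{lem:modules}
Let $\fM$ be a finite semisimple right $\fC$-module 2-category with generator $x$. Then $\Mod_{\fM}(A)$ is finite semisimple, with generator $x\otimes A$ and cocompletion $\Mod_{\widehat{\fM}}(A)$. The same holds with left and right exchanged.
\end{Lemma}

\begin{proof}
Set $\cT=\End_A(x\otimes A)$. The free module $x\otimes A$ corepresents the composite of forgetful functors
\[
\Mod_{\widehat{\fM}}(A)\to\widehat{\fM}=\Mod_{\Cat}(\End(x))\to\Cat ,
\]
which is conservative, cocontinuous and $\Cat$-linear. By monadicity \cite[Proposition 4.8.5.8]{HA}, it identifies $\Mod_{\widehat{\fM}}(A)$ with $\Mod_{\Cat}(\cT)$. The objects of $\Mod_{\fM}(A)$ correspond to the $\cT$-modules that are finite semisimple. By \ref{F1}, it suffices to show that $\cT$ is multifusion.

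The 1-category $\cT\simeq\Hom(x,x\otimes A)$ is finite semisimple. Its object corresponding to $f:x\to x\otimes A$ is $(x\otimes m)\circ(f\otimes A)$. Both factors have right adjoints as 1-morphisms of $A$-modules, because $A$ is rigid and $f$ has a right adjoint. So every object of $\cT$ has a right dual. Taking right duals is fully faithful, and hence permutes the finitely many simple objects. Thus every object is a right dual, and so has a left dual too.
\end{proof}

\begin{Corollary}\label{cor:separable}
If $x$ is a generator of $\fC$, then $\Bimod_{\fC}(A)$ is finite semisimple with generator $A\otimes x\otimes A$. Moreover, $A$ is separable.
\end{Corollary}

\begin{proof}
Apply the lemma to $\fC$, and then its left-handed version to $\Mod_{\fC}(A)$. Let $Q$ be the cokernel of the counit $\epsilon:m\circ m^R\Rightarrow\id_A$ in the semisimple 1-category of bimodule endomorphisms of $A$. By the triangle identity, $\epsilon\circ m$ is a split epimorphism, so $Q\circ m=0$. Composing with $u\otimes A$ gives $Q=0$. Hence $\epsilon$ is an epimorphism, and it splits.
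\end{proof}

By \cite[Theorem 4.8.4.6]{HA} and Lemma \ref{lem:modules}, the relative tensor product of $\widehat{\fM}$ with the cocompletion of $\Mod_{\fC}(A)$ is the cocompletion of $\Mod_{\fM}(A)$. We write this as
\begin{equation}\label{eq:tensor}
\fM\boxtimes_{\fC}\Mod_{\fC}(A)\simeq\Mod_{\fM}(A).
\end{equation}
In view of \ref{F2}, all relative tensor products of finite semisimple module 2-categories are finite semisimple.

\begin{Definition}
An \emph{ideal} of $\fC$ is a full sub-2-category closed under direct sums, condensates, and tensoring on either side with objects of $\fC$. The algebra $A$ is \emph{faithful} if it lies in no proper ideal. In this case, we call the multifusion 2-category $\Bimod_{\fC}(A)$ a \emph{gauging} of $\fC$.
\end{Definition}

If $\fC$ is fusion, every non-zero rigid algebra is faithful, since its unit $u:\one\to A$ is non-zero. The next lemma is the bimodule form of \cite[Theorem 5.4.3]{Dmorita}.

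\begin{Lemma}\label{lem:invertible}
If $\fD=\Bimod_{\fC}(A)$ is a gauging of $\fC$, then the $\fC$-$\fD$-bimodule $\fM=\Mod_{\fC}(A)$ is invertible.
\end{Lemma}

\begin{proof}
The dual of $\fM$ is the 2-category $\fN$ of left $A$-modules. The unit $\fD\to\fN\boxtimes_{\fC}\fM$ is an equivalence by \eqref{eq:tensor}. The counit is the $\fC$-bimodule 2-functor $\ev:\fP=\fM\boxtimes_{\fD}\fN\to\fC$ induced by $\otimes_A$. By the triangle identity and \eqref{eq:tensor}, it induces an equivalence $\Mod_{\fP}(A)\to\Mod_{\fC}(A)$. Looking at free modules, we see that
\[
\Hom(p,q\otimes Z)\to\Hom(\ev(p),\ev(q)\otimes Z)
\]
is an equivalence for all $p,q\in\fP$ when $Z=A$. The objects $Z$ with this property form an ideal: a left factor of $Z$ can be absorbed into $q$, and the dual of a right factor into $p$. This ideal contains $\one$ by faithfulness, so $\ev$ is fully faithful. Its essential image is then an ideal containing $A$, hence all of $\fC$.
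\end{proof}

\section{Gauging to a Connected Fusion 2-Category}\label{sec:connected}

\subsection{Descent on Line Operators}

\begin{Definition}
A fusion 2-category $\fC$ is \emph{anisotropic} if the tensor functor
\[
L_X:\Omega\fC\to\End(X),\qquad b\mapsto b\otimes\id_X,
\]
is fully faithful for every simple object $X$.
\end{Definition}

\noindent Physically, this says that no non-trivial simple line operator can end on a simple surface operator.

\begin{Proposition}\label{prop:descent}
Every fusion 2-category can be turned into an anisotropic one by finitely many gaugings.
\end{Proposition}

\begin{proof}
Suppose that $L_X$ is not fully faithful, with $X$ simple. Let $\cA\subseteq\End(X)$ be the fusion subcategory of direct summands of the objects $L_X(b)$. The interchanger of $\fC$ makes $L_X$ a central functor, so $\cA$ is an $\Omega\fC$-central fusion 1-category. By \ref{F4}, it is a non-zero rigid algebra in $\fC$. Let $\fD$ be the corresponding gauging.

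An object of $\Omega\fD$ is an $\cA$-$\cA$-bimodule endofunctor of $\cA$ compatible with the action of $\Omega\fC$. In other words, it is an object $z$ of $\cZ(\cA)$ that centralizes the image of $\Omega\fC$. The half-braiding of $z$ with $L_X(b)$ is therefore the inverse of the half-braiding of $L_X(b)$ with $z$, and the latter is natural in $z\in\cA$. So every morphism $z\to z'$ in $\cA$ between two such objects commutes with their half-braidings on the objects $L_X(b)$. It then does so on their summands, which exhaust $\cA$. Hence the forgetful functor $\Omega\fD\to\cA$ is fully faithful.

It follows that $\fD$ is fusion. As $\Omega\fC\to\cA$ is surjective and is not an equivalence, \ref{F5} gives
\[
\FPdim(\Omega\fD)\leq\FPdim(\cA)<\FPdim(\Omega\fC).
\]
A fusion ring of dimension at most $N$ has rank and structure constants at most $N$. So only finitely many dimensions lie below $\FPdim(\Omega\fC)$, and the process stops.
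\end{proof}

\subsection{Invertibility of Simple Objects}

\begin{Proposition}\label{prop:grouplike}
Every simple object of an anisotropic fusion 2-category is invertible.
\end{Proposition}

\begin{proof}
Let $X$ and $Y$ be simple objects, with evaluation $e:X^{\vee}\otimes X\to\one$ and coevaluation $c:\one\to Y\otimes Y^{\vee}$. The 1-morphisms $e$ and $c$ are simple, since they correspond to $\id_X$ and $\id_Y$ under duality. For the same reason, duals of simple objects are simple.

Under the equivalence $\End(Y)\simeq\Hom(\one,Y\otimes Y^{\vee})$, the functor $L_Y$ becomes $b\mapsto c\circ b$. It is fully faithful, and its right adjoint is $c^R\circ-$. So the unit $\id_{\one}\Rightarrow c^R\circ c$ is invertible. Consequently,
\begin{equation}\label{eq:ff}
c\circ-:\Hom(P,\one)\to\Hom(P,Y\otimes Y^{\vee})\quad\text{is fully faithful for every }P .
\end{equation}

Duality also gives an equivalence
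\[
\End(X\otimes Y)\simeq\Hom(X^{\vee}\otimes X,\,Y\otimes Y^{\vee}),\qquad \id_{X\otimes Y}\mapsto c\circ e .
\]
By \eqref{eq:ff}, $c\circ e$ is simple. Hence the product of any two simple objects is simple.

In particular, $Y\otimes Y^{\vee}$ is simple. The 1-morphism $c\circ c^R$ is simple by \eqref{eq:ff}. The counit $c\circ c^R\Rightarrow\id_{Y\otimes Y^{\vee}}$ is thus a non-zero map between simple 1-morphisms, and so is invertible. Therefore $c$ is an equivalence. The classes of simple objects form a monoid in which every element has a right inverse, that is, a group.
\end{proof}

\subsection{Gauging a Finite Group}

\begin{Lemma}\label{lem:inflation}
Let $G$ be a finite group and $n\geq2$. Let $M$ be either a finite $G$-module or $\mathbb C^{\times}$ with the trivial action. Every class $\alpha\in H^n(G;M)$ vanishes after pullback along some surjection of finite groups $G'\to G$.
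\end{Lemma}

\begin{proof}
A class with coefficients in $\mathbb C^{\times}$ is killed by $|G|$, so it comes from the $|G|$-th roots of unity. We may therefore assume that $M$ is finite. If $n=2$, take the extension classified by $\alpha$. If $n>2$, embed $M$ in the acyclic module $\mathrm{Map}(G,M)$, with finite quotient $M'$. Then $\alpha$ is the image of a class in $H^{n-1}(G;M')$ under the connecting homomorphism. This homomorphism commutes with pullback, and we conclude by induction.
\end{proof}

\begin{Proposition}\label{prop:group}
A fusion 2-category $\fC$ whose simple objects are all invertible has a connected gauging.
\end{Proposition}

\begin{proof}
Let $\fC^{\times}$ be the monoidal 2-groupoid of invertible objects of $\fC$. The homotopy groups of $\mathrm B\fC^{\times}$ are the finite group $\Gamma$ of simple objects, the finite group $Inv(\Omega\fC)$, and $\mathbb C^{\times}$, in degrees $1$, $2$ and $3$. Given $G\to\Gamma$, the successive obstructions to a lift $\mathrm BG\to\mathrm B\fC^{\times}$ lie in $H^3(G;Inv(\Omega\fC))$ and $H^4(G;\mathbb C^{\times})$. Starting from $G=\Gamma$ and applying Lemma \ref{lem:inflation} twice, we obtain a finite group $G$ and a monoidal 2-functor $F:G\to\fC^{\times}$ that hits every simple object.

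Extend $F$ linearly to $\mathbf{2Vect}_G$. The image of the rigid algebra $\mathbf{Vect}_G$ is a rigid algebra
\[
A=\bigoplus_{g\in G}F(g).
\]
Multiplication gives equivalences of left $A$-modules $A\otimes F(g)\simeq A$. By Corollary \ref{cor:separable}, the free bimodule $A\otimes A$ is therefore a generator of $\Bimod_{\fC}(A)$. The equivalence $\End_{A\text{-}A}(A\otimes A)\simeq\Hom(\one,A\otimes A)$ sends the identity to $u\otimes u$. This is the inclusion of the summand $F(1)\otimes F(1)\simeq\one$, which is a simple 1-morphism. So $\Bimod_{\fC}(A)$ has a simple generator, and is connected.
\end{proof}

\begin{Theorem}\label{thm:connected}
Every multifusion 2-category $\fC$ can be turned, by finitely many gaugings, into one whose unit is a generator.
\end{Theorem}

\begin{proof}
Write $\one=\bigoplus_i\one_i$ with $\one_i$ simple, and set $\fC_{ij}=\one_i\otimes\fC\otimes\one_j$. Choose a maximal set $I$ of indices such that $\fC_{ij}=0$ for all distinct $i,j\in I$. The algebra $A=\bigoplus_{i\in I}\one_i$ is rigid, as its multiplication is an equivalence. For $k\notin I$, there is a non-zero $X\in\fC_{ki}$ with $i\in I$. Its coevaluation is a non-zero 1-morphism $\one_k\to X\otimes\one_i\otimes X^{\vee}$, so $A$ is faithful.

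The corresponding gauging is $\bigoplus_{i\in I}\fC_{ii}$, a direct sum of fusion 2-categories, and its summands may be gauged separately. Propositions \ref{prop:descent}, \ref{prop:grouplike} and \ref{prop:group} make each summand connected. In a connected 2-category, every non-zero object is a generator.
\end{proof}

\section{The Picard and Witt Morita 4-Categories}\label{sec:morita}

\subsection{The Module Functor}

Fix a sylleptic fusion 2-category $\fS$. Its cocompletion $\hS$ is presentably $E_3$-monoidal. So the category $\Alg(\hS)$ of algebras and the 3-category $\PrS$ of presentable $\hS$-modules are both $E_2$-monoidal. A braided algebra is an algebra in $\Alg(\hS)$. An $\fS$-central structure on a multifusion 2-category $\fC$ is a lift of $\widehat{\fC}$ to an algebra in $\PrS$ for which the action of $\fS$ preserves $\fC$.

We use the following properties of the functor $\Theta:\Alg(\hS)\to\PrS$, $A\mapsto\Mod_{\hS}(A)$. They hold over any presentably $E_3$-monoidal category \cite[Theorems 4.8.4.1, 4.8.5.5, 4.8.5.11 and 4.8.5.16]{HA}.
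\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The functor $\Theta$ is $E_2$-monoidal and preserves geometric realizations.
\item\label{L2} It is fully faithful as a functor to pointed modules, where $\Theta(A)$ is pointed by $A$.
\item\label{L3} The assignment $N\mapsto-\otimes_AN$ identifies $A$-$A'$-bimodules with morphisms $\Theta(A)\to\Theta(A')$ in $\PrS$.
\end{enumerate}

Let $\Mor_2(\hS)$ and $\Mor_1(\PrS)$ be the monoidal Morita 4-categories of braided algebras in $\hS$ and of algebras in $\PrS$ \cite{Ha,Ha2,JFS}. In particular, a 1-morphism of $\Mor_2(\hS)$ is a bimodule in $\Alg(\hS)$. The two 4-categories of \cite{BDSY} sit inside these.

\begin{Definition}
The 4-category $\Mor_2^{sep}(\fS)\subset\Mor_2(\hS)$ consists of the objects and 1-morphisms whose underlying algebras are rigid algebras in $\fS$, and of the 2-morphisms whose underlying objects lie in $\fS$. The 4-category $\Mod(\Sigma\fS)\subset\Mor_1(\PrS)$ consists of the cocompletions of $\fS$-central multifusion 2-categories, of finite semisimple bimodule 2-categories, and of bimodule 2-functors. No conditions are imposed on higher morphisms.
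\end{Definition}

The next lemma supplies the coherence data for the functor \eqref{eq:main}, which are left implicit in \cite{BDSY}. It is formal and does not use semisimplicity.

\begin{Lemma}\label{lem:functor}
The functor $\Theta$ induces a monoidal 4-functor $\Phi:\Mor_2(\hS)\to\Mor_1(\PrS)$. It is an equivalence on the 2-category of morphisms between any two parallel 1-morphisms.
\end{Lemma}

\begin{proof}
Let $\sigma$ be one of the pasting diagrams that index the cells of a 3-category in \cite{JFS}, and let $V$ be its set of vertices. Let $\mathbf A_\sigma$ be the $E_2$-monoidal category of $\sigma$-shaped diagrams of algebras, bimodules and bimodule morphisms in $\hS$, with homomorphisms of such diagrams as morphisms. By construction, the cells of $\Mor_2(\hS)$ are strings of composable bimodules in the categories $\mathbf A_\sigma$, over algebras that are constant diagrams. Replacing $\mathbf A_\sigma$ by $\Fun(\sigma,\PrS)$ gives $\Mor_1(\PrS)$.

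Call a morphism of $\mathbf A_\sigma$ \emph{strong} if each component $(A_0,N,A_1)\to(A_0',N',A_1')$ induces an equivalence $N\otimes_{A_1}A_1'\to N'$. Morphisms between constant diagrams are strong. Strong morphisms are closed under composition and tensor products, and $g$ is strong whenever $f$ and $gf$ are. Since relative tensor products commute with geometric realizations, the colimit cone of a simplicial diagram of strong morphisms is strong. It follows that all structure maps in the strings above are strong. Indeed, an action map is left inverse to the insertion of a unit, and a composition map belongs to the colimit cone of a bar construction. We may thus replace $\mathbf A_\sigma$ by its subcategory $\mathbf A_\sigma^{str}$ of strong morphisms.

At each vertex of $\sigma$, right modules form a cocartesian fibration over $\mathbf A_\sigma$, pulled back from the one that defines $\Theta$. Tensoring with the bimodules gives a $\sigma$-shaped diagram of $\hS$-linear $E_2$-monoidal functors between these fibrations. Over strong morphisms, these functors preserve cocartesian morphisms. Straightening gives the top arrow of a square, natural in $\sigma$:
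\[
\begin{tikzcd}
\mathbf A_\sigma^{str}\arrow[r]\arrow[d] & \Fun(\sigma,\PrS)\arrow[d]\\
\Alg(\hS)^{V}\arrow[r,"\Theta"] & \PrS^{V}.
\end{tikzcd}
\]
The top arrow is lax $E_2$-monoidal by construction. By \ref{L1}, it is $E_2$-monoidal and preserves geometric realizations, since both properties can be checked at the vertices. It therefore induces $\Phi$.

The square is a pullback by \ref{L3}. Namely, over given algebras, diagrams of bimodules are diagrams of module functors. Over given homomorphisms, a strong morphism is an equivalence between the two composites $\Theta(A_0)\to\Theta(A_1')$. Passing to strings of bimodules preserves this pullback, which proves the last assertion.
\end{proof}

\begin{Remark}
The closure of the two sub-4-categories under composition and tensor product does not rely on \cite{Dcenter} either. For $\Mod(\Sigma\fS)$ it follows from \eqref{eq:tensor}. For $\Mor_2^{sep}(\fS)$ it then follows by applying $\Phi$ and \ref{F2}, because an algebra $A$ is the internal endomorphism algebra of the point of $\Theta(A)$.
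\end{Remark}

\subsection{The Equivalence}

\begin{Theorem}[{\cite[Theorem 3.5.4]{BDSY}}]\label{thm:main}
Let $\fS$ be a sylleptic fusion 2-category. Sending a braided rigid algebra $\cB$ in $\fS$ to the $\fS$-central multifusion 2-category $\Mod_{\fS}(\cB)$ defines an equivalence of monoidal 4-categories\footnote{The statement in \cite{BDSY} also calls $\Mod_{\fS}(\cB)$ braided. No braiding is part of the structure of an object of $\Mod(\Sigma\fS)$, and none is used there.}
\[
\Mor_2^{sep}(\fS)\simeq\Mod(\Sigma\fS).
\]
\end{Theorem}

\begin{proof}
If $A$ is a rigid algebra in $\fS$, then $\Theta(A)$ is the cocompletion of the finite semisimple 2-category $\Mod_{\fS}(A)$, which is generated by a free module (Lemma \ref{lem:modules}). If $A$ is braided, the free module 2-functor is monoidal. The generator then has duals, so $\Mod_{\fS}(A)$ is multifusion; compare \cite{DY}. Moreover, $-\otimes_AN$ preserves finite objects if and only if $N$ is finite, as one checks on free modules. By Lemma \ref{lem:functor}, $\Phi$ therefore restricts to a monoidal 4-functor $\Mor_2^{sep}(\fS)\to\Mod(\Sigma\fS)$ that is an equivalence on morphisms between parallel 1-morphisms. It remains to show that it is essentially surjective on 1-morphisms and on objects.

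Let $\fM$ be a finite semisimple $\fS$-module 2-category with generator $x$. By \ref{F2}, the pointed module $(\widehat{\fM},x)$ is $\Theta(A)$ for a rigid algebra $A$ in $\fS$. As $\Theta$ is monoidal and fully faithful into pointed modules, we obtain the following two statements.
\begin{enumerate}[label=(\alph*)]
\item\label{a} A bimodule structure on $\widehat{\fM}$ over $\Theta(\cB_1)$ and $\Theta(\cB_2)$ comes from a $\cB_1$-$\cB_2$-bimodule structure on $A$ in $\Alg(\hS)$.
\item\label{b} An algebra structure on $\widehat{\fM}$ with unit $x$ comes from an algebra structure on $A$ in $\Alg(\hS)$, that is, from a braiding on $A$.
\end{enumerate}
Here we use that a bimodule with any point, or an algebra pointed by its unit, is canonically a bimodule or an algebra in pointed modules. Every finite semisimple 2-category has a generator, so \ref{a} gives essential surjectivity on 1-morphisms.

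Now let $\fC$ be an $\fS$-central multifusion 2-category, and let $\fD=\Bimod_{\fC}(A)$ be a gauging of it. Every $\widehat{\fC}$-module is canonically a $\widehat{\fC}$-module in $\PrS$. So the endomorphism algebra and the dual of $\Mod_{\widehat{\fC}}(A)$ may be formed in $\PrS$. By \ref{F3}, this makes $\fD$ an $\fS$-central multifusion 2-category and $\Mod_{\fC}(A)$ a 1-morphism between $\fC$ and $\fD$ in $\Mod(\Sigma\fS)$. The unit and counit of its duality are equivalences by Lemma \ref{lem:invertible}, since this can be checked after forgetting the action of $\fS$. Hence $\fC\simeq\fD$ in $\Mod(\Sigma\fS)$.

By Theorem \ref{thm:connected}, every object of $\Mod(\Sigma\fS)$ is thus equivalent to one whose unit is a generator. By \ref{b}, such an object is of the form $\Mod_{\fS}(\cB)$ for a braided rigid algebra $\cB$.
\end{proof}

Passing to invertible objects and morphisms recovers the consequence that is used in \cite{BDSY} to study duality defects.

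\begin{Corollary}
The Picard spaces of $\Mod(\Sigma\fS)$ and $\Mor_2^{sep}(\fS)$ are equivalent as grouplike monoids. In particular, $Pic(\Sigma\fS)\cong\mathcal Witt(\fS)$.
\end{Corollary}

\section{Outlook}\label{sec:outlook}

Theorem \ref{thm:main} concerns the Morita 4-category $\Mod(\Sigma\fS)$. Its identification with the condensation completion $\Sigma^2\fS$ is a separate matter, which \cite{BDSY} base on an assumption about unital condensation monads. We neither use nor address that assumption.

We have also used that the ground field is algebraically closed, for Schur's lemma in Proposition \ref{prop:grouplike} and for the finiteness of $\Gamma$ in Proposition \ref{prop:group}. It would be interesting to know whether the descent of Proposition \ref{prop:descent} can also shorten the proof of \cite{DS} over an arbitrary field of characteristic zero.

\begin{thebibliography}{99}

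\bibitem{BDSY} L.~Bhardwaj, T.~D\'ecoppet, S.~Sch\"afer-Nameki and M.~Yu, \emph{Fusion 3-categories for duality defects}, arXiv:2408.13302.

\bibitem{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. 677 (2013), arXiv:1009.2117.

\bibitem{Dweak} T.~D.~D\'ecoppet, \emph{Weak fusion 2-categories}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 63 (2022).

\bibitem{Dmodule} T.~D.~D\'ecoppet, \emph{Finite semisimple module 2-categories}, arXiv:2107.11037.

\bibitem{Drigid} T.~D.~D\'ecoppet, \emph{Rigid and separable algebras in fusion 2-categories}, Adv. Math. 419 (2023), arXiv:2205.06453.

\bibitem{Dmorita} T.~D.~D\'ecoppet, \emph{The Morita theory of fusion 2-categories}, Higher Structures 7 (2023), arXiv:2208.08722.

\bibitem{Dcenter} T.~D.~D\'ecoppet, \emph{Drinfeld centers and Morita equivalence classes of fusion 2-categories}, arXiv:2211.04917.

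\bibitem{Class} T.~D.~D\'ecoppet, P.~Huston, T.~Johnson-Freyd, D.~Nikshych, D.~Penneys, J.~Plavnik, D.~Reutter and M.~Yu, \emph{The classification of fusion 2-categories}, arXiv:2411.05907.

\bibitem{DS} T.~D.~D\'ecoppet and S.~Sanford, \emph{Compact semisimple tensor 2-categories are Morita connected}, arXiv:2412.15019.

\bibitem{DY} T.~D.~D\'ecoppet and M.~Yu, \emph{Gauging noninvertible defects: a 2-categorical perspective}, Lett. Math. Phys. 113 (2023).

\bibitem{De} P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. 2 (2002).

\bibitem{DR} C.~L.~Douglas and D.~J.~Reutter, \emph{Fusion 2-categories and a state-sum invariant for 4-manifolds}, arXiv:1812.11933.

\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor Categories}, Math. Surveys Monogr. 205, AMS, 2015.

\bibitem{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005).

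\bibitem{GJF} D.~Gaiotto and T.~Johnson-Freyd, \emph{Condensations in higher categories}, arXiv:1905.09566.

\bibitem{Ha} R.~Haugseng, \emph{The higher Morita category of $E_n$-algebras}, Geom. Topol. 21 (2017), arXiv:1412.8459.

\bibitem{Ha2} R.~Haugseng, \emph{Some remarks on higher Morita categories}, arXiv:2309.09761.

\bibitem{JFR} T.~Johnson-Freyd and D.~Reutter, \emph{Minimal nondegenerate extensions}, J. Amer. Math. Soc. 37 (2024), arXiv:2105.15167.

\bibitem{JFS} T.~Johnson-Freyd and C.~Scheimbauer, \emph{(Op)lax natural transformations, twisted quantum field theories, and ``even higher'' Morita categories}, Adv. Math. 307 (2017).

\bibitem{JFY} T.~Johnson-Freyd and M.~Yu, \emph{Fusion 2-categories with no line operators are grouplike}, Bull. Aust. Math. Soc. 104 (2021).

\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Op} H.~Opolka, \emph{Group extensions and cohomology groups II}, J. Algebra 156 (1993).

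\bibitem{XY} R.~Xu and H.~Yang, \emph{2-Morita theory of $E_2$-algebras and module categories}, arXiv:2608.27228.

\end{thebibliography}

\end{document}
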